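\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal,slashed,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Dsl}{\slashed{D}}
\newcommand{\dnabla}{\slashed{\nabla}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Large mass limits of Dirac operators]{A short proof of the large mass limits\\
for Dirac operators on hypersurfaces}
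\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroianu, Ourmi\`eres-Bonafos and Pankrashkin proved that the eigenvalues of the
intrinsic Dirac operator on the boundary of a smooth bounded domain are large mass
limits of eigenvalues of Euclidean Dirac operators. We derive all three of their
theorems from one elementary inequality which is uniform in the masses. The argument
compares the first order operators directly and also gives norm resolvent estimates.
\end{abstract}

\subjclass[2020]{81Q05, 53C27, 35P15}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Problem setting and main results}

The purpose of this note is to give a short proof of the results of \cite{MOP}, which
recover the Dirac operator of a closed hypersurface from Dirac operators in the
ambient Euclidean space. Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a bounded domain
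whose boundary $\Sigma$ is smooth, $\nu$ is its outer unit normal, and
$\Omega^c:=\RR^n\setminus\overline\Omega$. We write $\Dsl$ for the intrinsic Dirac
operator of $\Sigma$ with the metric and the spin structure induced from $\RR^n$.

Put $N:=2^{[\frac{n+1}{2}]}$ and fix Hermitian $N\times N$ matrices
$\alpha_1,\dots,\alpha_n,\beta$ which anticommute pairwise and have square one
(the matrix $\beta$ is called $\alpha_{n+1}$ in \cite{MOP}). For $m\in\RR$ and
$x\in\RR^n$ set
\[
D_m:=-\rmi\sum_{j=1}^n\alpha_j\partial_j+m\beta,\qquad
\Gamma(x):=\sum_{j=1}^n x_j\alpha_j,\qquad
\cB:=-\rmi\beta\Gamma(\nu)\ \text{ on }\Sigma .
\]
Two Euclidean operators are considered. The first one is the MIT bag operator in
$L^2(\Omega,\CC^N)$,
\[
A_mu:=D_mu,\qquad
\dom(A_m):=\big\{u\in H^1(\Omega,\CC^N):\ \cB u=u\text{ on }\Sigma\big\}.
\]
It is self-adjoint and has compact resolvent; this known fact is reproved in
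Lemma~\ref{lem-sa}. The second one acts in $L^2(\RR^n,\CC^N)$ and has a mass which
jumps across $\Sigma$:
\[
B_{m,M}:=D_0+\mm\beta,\qquad \mm:=m1_\Omega+M1_{\Omega^c},\qquad
\dom(B_{m,M}):=H^1(\RR^n,\CC^N).
\]
It is self-adjoint, being a bounded symmetric perturbation of $D_0$. Let $E_j$ stand
for the $j$th lowest eigenvalue, multiplicities included. The main statement concerns
the MIT bag operator with a large negative mass.

\begin{theorem}\label{thm1}
Let $j\in\NN$. Then $E_j(A_m^2)=E_j(\Dsl^2)+\cO(|m|^{-1})$ as $m\to-\infty$.
\end{theorem}

The next one identifies $A_m$ as the limit of $B_{m,M}$ for an infinite exterior mass.

\begin{theorem}\label{thm2}
Let $j\in\NN$ and $m\in\RR$. Then $E_j(B_{m,M}^2)=E_j(A_m^2)+\cO(M^{-1/2})$ as
$M\to+\infty$.
\end{theorem}

In the last one both masses are large, and their ratio is arbitrary.

\begin{theorem}\label{thm3}
Let $j\in\NN$. Then $E_j(B_{m,M}^2)=E_j(\Dsl^2)+\cO(\mu^{-1})$ as
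$\mu:=\min\{-m,M\}\to+\infty$.
\end{theorem}

Let us place these statements in the literature. Without the remainder estimates, and
with the extra hypothesis $m/M\to0$ in Theorem~\ref{thm3}, they are Theorems~1--3
of~\cite{MOP}. Flamencourt \cite{Fl} removed this hypothesis and extended the three
limits to spin manifolds, which we do not consider. For $n=3$, the limit $m\to-\infty$
was studied earlier in \cite{ALTR}, in terms of a second order operator on $\Sigma$.
The limit in Theorem~\ref{thm2} goes back to \cite{SV} for $n=2$ and to \cite{ALTMR}
for $n=3$. It is known to hold in the norm resolvent sense, see \cite{BCLTS} for
$n=2$, \cite{BBZ} for $n=3$ (with a better rate than ours), and \cite{BKMP} for all
$n$ and a class of non-smooth domains. We are not aware of earlier proofs of the
resolvent estimates \eqref{res3} and \eqref{res1} which underlie
Theorems~\ref{thm3} and~\ref{thm1}.

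The proofs in \cite{MOP,Fl} work with the squared operators and give an upper and a
lower bound for each of the three limits. They use a curvature formula for the form of
$A_m^2$, the spectral analysis of one-dimensional Robin problems, bracketing, monotone
convergence, and the Schr\"odinger--Lichnerowicz formula. None of these is needed here.
Instead, we compare $B_{m,M}$ with the scalar operator $Z+\mm$, where $Z$ is a
skew-symmetric normal derivative. The quantities $\|B_{m,M}u\|^2$ and
$\|(Z+\mm)u\|^2$ contain the same large terms, up to one boundary term with a
favorable sign. Hence a spinor of bounded energy is close to a solution of the ordinary
differential equation $(Z+\mm)u=0$ with $\cB u=u$, and on such solutions $B_{m,M}$ acts
almost as $\Dsl$. This gives Theorem~\ref{thm3}. The same comparison gives
Theorem~\ref{thm2}, and Theorem~\ref{thm1} follows by letting $M\to+\infty$ in
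Theorem~\ref{thm3}.

Several ingredients are borrowed. The transverse profile of the solutions is the zero
mode of Jackiw and Rebbi \cite{JR}, and the corresponding ansatz for curved walls
appears in the physics literature \cite{AF,Ao}. Combining an approximately
intertwining isometry with a lower bound away from its range is the usual scheme of
analytic localization \cite{BL}; see \cite{Post} for the comparison of resolvents
acting in different spaces. Identity \eqref{formB} is contained in \cite{MOP},
Lemma~\ref{lem-spin} is a version of the classical spinorial Gauss formula, and the
use of Green's formula in Subsection~\ref{ssec-green} follows \cite{BCLTS}. All of
this is proved below. Apart from the definitions of spin geometry, we rely only on
textbook facts: the min-max principle, Weyl's theorem on essential spectra, the trace
and Rellich theorems, and the ellipticity of $\Dsl$.

The note is arranged as follows. Subsection~\ref{ssec-not} reduces eigenvalue estimates
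to resolvent estimates. Section~\ref{sec-forms} contains the basic inequality and a
description of $\Dsl$. In Section~\ref{sec-prelim} we extend spinors from $\Sigma$ to
$\RR^n$. Sections~\ref{sec-thm2}, \ref{sec-thm3} and~\ref{sec-thm1} prove
Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm1}, in this order.

\subsection{Notation, min-max principle, comparison of resolvents}\label{ssec-not}

Scalar products are antilinear in the first argument. The $L^2$ norm over a set $X$ is
written $\|\cdot\|_X$, and the index is dropped for $X=\RR^n$. The letter $C$ denotes
constants independent of $m$, $M$ and of the functions involved, while $C_m$ may depend
on $m$. We often abbreviate $B:=B_{m,M}$.

The matrices $\cB(s)$ are Hermitian involutions, so $\cP_\pm:=\frac12(1\pm\cB)$ are
complementary orthogonal projectors. The anticommutation relations give
\begin{equation}\label{alg}
-\rmi\Gamma(\nu)=\beta\cB,\qquad \beta\cP_\pm=\cP_\mp\beta,\qquad
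\Gamma(X)\cP_\pm=\cP_\pm\Gamma(X)\ \text{ for }X\perp\nu .
\end{equation}

For a self-adjoint operator $T$ in an infinite-dimensional Hilbert space one has
$\|(T\pm\rmi)u\|^2=\|Tu\|^2+\|u\|^2$. We define
\[
E_j(T^2):=\inf_{\substack{S\subset\dom(T)\\ \dim S=j}}\ \sup_{0\ne u\in S}
\frac{\|Tu\|^2}{\|u\|^2},\qquad
\sigma_j(T):=\big(1+E_j(T^2)\big)^{-1/2}>0 .
\]
By the min-max principle \cite[Section XIII.1]{RS}, $E_j(T^2)$ is the $j$th eigenvalue
of $T^2$ whenever it lies below the essential spectrum. As $B-D_M$ is a bounded matrix
function with compact support, it is relatively compact with respect to $D_M$, and the
essential spectrum of $B^2$ is $[M^2,+\infty)$ by Weyl's theorem. It is therefore
enough to prove the theorems for the min-max values: these then stay bounded, so they
are eigenvalues for large $M$.

\begin{lemma}\label{lem-comp}
Let $T$ and $T'$ be self-adjoint operators in infinite-dimensional Hilbert spaces $\cG$
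and $\cG'$, and let $U:\cG'\to\cG$ be a linear isometry. Then, for every $j\in\NN$,
\[
\big|\sigma_j(T)-\sigma_j(T')\big|\le\big\|(T-\rmi)^{-1}-U(T'-\rmi)^{-1}U^*\big\|.
\]
\end{lemma}

\begin{proof}
For a bounded operator $R$ consider the singular values
\[
s_j(R):=\sup_{\dim S=j}\ \inf_{0\ne v\in S}\frac{\|Rv\|}{\|v\|}.
\]
Clearly $|s_j(R_1)-s_j(R_2)|\le\|R_1-R_2\|$, and the substitution $v=(T-\rmi)u$ shows
that $s_j\big((T-\rmi)^{-1}\big)=\sigma_j(T)$. Finally, $s_j(URU^*)=s_j(R)$. Here
$\ge$ follows by testing on the subspaces $US$, and $\le$ by testing on $U^*S$; if
$U^*$ is not injective on $S$, the infimum for $URU^*$ over $S$ is zero.
\end{proof}

\section{Sesquilinear forms and spinors}\label{sec-forms}

\subsection{Comparison with a scalar operator}

Let $t$ be the signed distance to $\Sigma$, negative in $\Omega$. Choose $\delta>0$
such that $(s,t)\mapsto s+t\nu(s)$ maps $\Sigma\times(-2\delta,2\delta)$
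diffeomorphically onto $\{|t|<2\delta\}$, and put $\Pi:=\{|t|<\delta\}$. Fix a vector
field $\xi\in C_c^\infty(\RR^n,\RR^n)$ with $|\xi|\le1$ everywhere and $\xi=\nabla t$
in $\Pi$, so that $\xi=\nu$ on $\Sigma$. Define
\[
h:=\tfrac12\ddiv\xi,\qquad \partial_\xi:=\sum_{j=1}^n\xi_j\partial_j,\qquad
Z:=\partial_\xi+h .
\]

\begin{lemma}\label{lem-main}
For all $m\le M$ and $u\in H^1(\RR^n,\CC^N)$ we have
\begin{gather}
\|\mm u\|^2\le\|(Z+\mm)u\|^2+(M-m)\|u\|_\Sigma^2,\label{scalar}\\
\|(Z+\mm)u\|^2+\int_{\RR^n}\big(|\nabla u|^2-|\partial_\xi u|^2\big)\dd x
+2(M-m)\|\cP_-u\|_\Sigma^2\le C\|(B\pm\rmi)u\|^2.\label{main}
\end{gather}
The integrand in \eqref{main} is non-negative.
\end{lemma}

\begin{proof}
The last claim is due to $|\xi|\le1$. For the others we may assume
$u\in C_c^\infty(\RR^n,\CC^N)$. As the matrices $-\rmi\beta\alpha_j$ are Hermitian,
one has pointwise
\[
2\Re\langle D_0u,\beta u\rangle=\sum_{j=1}^n\partial_j\langle-\rmi\beta\alpha_ju,u\rangle,
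\qquad
2\Re\langle Zu,u\rangle=\ddiv\big(|u|^2\xi\big).
\]
Moreover, $\int_{\RR^n}\mm\ddiv Y\dd x=(m-M)\int_\Sigma\langle Y,\nu\rangle\dd s$ for
every smooth compactly supported real vector field $Y$, and $\|D_0u\|=\|\nabla u\|$ by
the Fourier transform. Expanding the squares we get
\begin{align}
\|Bu\|^2&=\|\nabla u\|^2+\|\mm u\|^2-(M-m)\int_\Sigma\langle\cB u,u\rangle\dd s,
\label{formB}\\
\|(Z+\mm)u\|^2&=\|Zu\|^2+\|\mm u\|^2-(M-m)\int_\Sigma|u|^2\dd s.\label{formZ}
\end{align}
The second identity implies \eqref{scalar}. Now subtract \eqref{formZ} from
\eqref{formB}. Since $|u|^2-\langle\cB u,u\rangle=2|\cP_-u|^2$ and
\[
\|Zu\|^2=\|\partial_\xi u\|^2+\int_{\RR^n}q\,|u|^2\dd x,\qquad q:=h^2-\ddiv(h\xi),
\]
the left-hand side of \eqref{main} equals $\|Bu\|^2+\int_{\RR^n}q|u|^2\dd x$. The
function $q$ is bounded and does not depend on the masses.
\end{proof}

\subsection{The intrinsic Dirac operator}

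Recall that $\Dsl=\sum_{j=1}^{n-1}e_j\cdot\dnabla_{e_j}$, where $(e_j)$ is a local
orthonormal frame of $T\Sigma$, the dot is the Clifford multiplication, and $\dnabla$
is the spin connection of the spinor bundle $\mathbb S\Sigma$. This bundle is built
from an irreducible complex module over the Clifford algebra of $\RR^{n-1}$. For even
$n$ there are two such modules; they lead to opposite operators and to the same
$\Dsl^2$, so we are free to use either. As $\Sigma$ is closed and $\Dsl$ is elliptic
and symmetric, $\Dsl$ is self-adjoint on the $H^1$ sections, has compact resolvent, and
\begin{equation}\label{ell}
\|f\|_{H^1(\Sigma)}\le C\|(\Dsl-\rmi)f\|_\Sigma ,
\end{equation}
see \cite[Sections II.5 and III.5]{LM}.

\begin{lemma}\label{lem-spin}
The Hermitian bundle $\mathbb S\Sigma$ can be identified with the subbundle
$\ran\cP_+$ of $\Sigma\times\CC^N$ in such a way that $X\cdot f=-\rmi\Gamma(X)f$ and
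$\dnabla_Xf=\cP_+\partial_Xf$ for $X\in T\Sigma$. Thus $\Dsl$ acts in
$\cH:=\{f\in L^2(\Sigma,\CC^N):\cB f=f\}$ by
\begin{equation}\label{compress}
\Dsl f=-\rmi\,\cP_+\sum_{j=1}^{n-1}\Gamma(e_j)\partial_{e_j}f .
\end{equation}
\end{lemma}

\begin{proof}
Let the Clifford algebra of $\RR^n$ act on $\CC^N$ through $x\mapsto-\rmi\Gamma(x)$.
Then each $g\in\Spin(n)$ acts unitarily, commutes with $\beta$, and satisfies
$g\alpha_jg^{-1}=\Gamma(e_j)$, where $e_1,\dots,e_n$ are the columns of the rotation
covered by $g$. The induced spin structure of $\Sigma$ is the principal
$\Spin(n-1)$-bundle of the pairs $(s,g)$ with $e_n=\nu(s)$.

Let $V\subset\CC^N$ be the $+1$ eigenspace of the involution $-\rmi\beta\alpha_n$. It
is invariant under $\alpha_1,\dots,\alpha_{n-1}$, and $\alpha_n$ exchanges it with
$V^\perp$. Hence $\dim V=N/2=2^{[\frac{n-1}{2}]}$, so $V$ is an irreducible module over
the Clifford algebra of $\RR^{n-1}$, and $\mathbb S\Sigma$ is the associated bundle
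with fiber $V$. Since $g(-\rmi\beta\alpha_n)g^{-1}=\cB(s)$, the map
$[(s,g),v]\mapsto gv$ is a unitary isomorphism of $\mathbb S\Sigma$ onto $\ran\cP_+$.
It turns the Clifford multiplication by $e_j$ into
$g(-\rmi\alpha_j)g^{-1}=-\rmi\Gamma(e_j)$.

Take a local section $g$ of the spin structure and write $f=gv$ with a $V$-valued
function $v$. Differentiating $g\alpha_jg^{-1}=\Gamma(e_j)$ determines
$g^{-1}\partial_Xg$ and gives
\[
\partial_Xf=g\Big(\partial_Xv+\frac12\sum_{1\le j<k\le n}
\langle\partial_Xe_j,e_k\rangle(-\rmi\alpha_j)(-\rmi\alpha_k)v\Big).
\]
Inside the parentheses, the terms with $k=n$ belong to $V^\perp$ and all the others
to $V$. So $\cP_+$ just deletes the terms with $k=n$. For $j,k<n$ the coefficients
$\langle\partial_Xe_j,e_k\rangle$ are the Levi-Civita connection forms of $\Sigma$,
and what remains is the local formula defining $\dnabla_Xf$, see
\cite[Section II.4]{LM}. Finally, \eqref{compress} follows from \eqref{alg}.
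\end{proof}

\section{Preliminary constructions for the spectral analysis}\label{sec-prelim}

\subsection{Tubular coordinates}

In $\Pi$ we use the coordinates $x=s+t\nu(s)$ and write $\mathrm{d}x=J(s,t)\dd s\dd t$.
The function $J$ is smooth and positive on $\Sigma\times[-\delta,\delta]$, and
$J(s,0)=1$. In these coordinates $\xi=\nu(s)$, $\partial_\xi=\partial_t$ and
$\ddiv\xi=J^{-1}\partial_tJ$, hence
\begin{equation}\label{Zt}
Zu=J^{-1/2}\partial_t\big(J^{1/2}u\big)\quad\text{in }\Pi .
\end{equation}
We extend $\cB$ to $\Pi$ by $\cB:=-\rmi\beta\Gamma(\xi)$, which does not depend on $t$.
Fix a real function $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ on
$[-\delta/2,\delta/2]$. For $f\in\cH$ put
\[
\widetilde f(x):=\chi(t)J(s,t)^{-1/2}f(s)\ \text{ in }\Pi,\qquad
\widetilde f:=0\ \text{ outside }\Pi ,
\]
and note that $\cB\widetilde f=\widetilde f$ in $\Pi$.

\begin{lemma}\label{lem-tube}
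For smooth $f\in\cH$ the following estimates hold in $\Pi$:
\[
|Z\widetilde f|\le C|t|\,|f(s)|,\qquad
\big|D_0\widetilde f-\widetilde{\Dsl f}\big|\le C|t|\,\big(|f(s)|+|\nabla f(s)|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{Zt} we have $Z\widetilde f=\chi'(t)J^{-1/2}f$, and $|\chi'(t)|\le C|t|$.
This is the first estimate.

The difference $D_0\widetilde f-\widetilde{\Dsl f}$ is a linear expression in $f(s)$
and $\nabla f(s)$ whose coefficients are smooth on $\Sigma\times[-\delta,\delta]$. By
the mean value theorem in $t$, it suffices to show that $D_0\widetilde f=\Dsl f$ on
$\Sigma$. The matrix $(\partial_j\xi_k)$ is symmetric in $\Pi$, so for any smooth $u$
we have there
\[
D_0(\cB u)-\cB D_0u=\beta\sum_{j,k=1}^n\Big(\alpha_j\alpha_k\,\partial_j(\xi_ku)
+\alpha_k\alpha_j\,\xi_k\partial_ju\Big)=2\beta Zu .
\]
Take $u=\widetilde f$. As $Z\widetilde f=0$ on $\Sigma$, we obtain
$D_0\widetilde f=\cP_+D_0\widetilde f$ on $\Sigma$. For the same reason
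$\partial_t\widetilde f=-hf$ on $\Sigma$. Splitting $D_0$ into its tangential and
normal parts and using \eqref{alg} we find
\[
D_0\widetilde f=-\rmi\sum_{j=1}^{n-1}\Gamma(e_j)\partial_{e_j}f-h\beta f
\quad\text{on }\Sigma .
\]
Apply $\cP_+$. It annihilates $\beta f$, and it maps the first term to $\Dsl f$ by
\eqref{compress}.
\end{proof}

\subsection{An approximately intertwining isometry}

Assume that $\mu:=\min\{-m,M\}\ge1$. In $\Pi$ the mass $\mm$ is a function of $t$
alone, and $\mm t\ge\mu|t|$. Define $U:\cH\to L^2(\RR^n,\CC^N)$ by
\[
Uf:=\kappa^{-1}e^{-\mm t}\widetilde f,\qquad
\kappa:=\Big(\int_\RR\chi(t)^2e^{-2\mm t}\dd t\Big)^{1/2}.
\]
Then $U$ is an isometry. The function $e^{-\mm t}$ is Lipschitz in $\Pi$ and equals $1$
on $\Sigma$, so $U$ maps $\dom(\Dsl)$ continuously into $H^1(\RR^n,\CC^N)$, and
$Uf=\kappa^{-1}f$ on $\Sigma$.

\begin{lemma}\label{lem-U}
For $\mu\ge1$ and $f\in\dom(\Dsl)$ we have
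\[
\|(Z+\mm)Uf\|\le\frac C\mu\,\|f\|_\Sigma,\qquad
\|(BU-U\Dsl)f\|\le\frac C\mu\,\|(\Dsl-\rmi)f\|_\Sigma .
\]
\end{lemma}

\begin{proof}
By density we may take $f$ smooth. We have $\nabla e^{-\mm t}=-\mm e^{-\mm t}\xi$ and
$-\rmi\Gamma(\xi)\widetilde f=\beta\cB\widetilde f=\beta\widetilde f$. Hence the terms
proportional to $\mm$ cancel:
\[
(Z+\mm)Uf=\kappa^{-1}e^{-\mm t}Z\widetilde f,\qquad
(BU-U\Dsl)f=\kappa^{-1}e^{-\mm t}\big(D_0\widetilde f-\widetilde{\Dsl f}\big).
\]
On one side of $\Sigma$ one has $|\mm|=\mu$, which gives
$\kappa^2\ge\int_0^{\delta/2}e^{-2\mu t}\dd t\ge(1-e^{-\delta})/(2\mu)$. Therefore
\[
\kappa^{-2}\int_\RR t^2e^{-2\mm t}\dd t\le C\mu\int_\RR t^2e^{-2\mu|t|}\dd t
\le\frac C{\mu^2},
\]
and both estimates follow from Lemma~\ref{lem-tube} and \eqref{ell}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec-thm2}

\subsection{Preliminary estimates}

Fix $m\in\RR$ and let $M\ge2|m|+1$, so that $M/2\le M-m\le2M$. We claim that every
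$u\in H^1(\RR^n,\CC^N)$ satisfies
\begin{equation}\label{apriori}
\|u\|_{H^1(\Omega)}^2+M\|\cP_-u\|_\Sigma^2+M\|u\|_{\Omega^c}^2
\le C_m\|(B\pm\rmi)u\|^2 .
\end{equation}
Indeed, in $\Omega$ one has
\[
|\nabla u|^2\le\big(|\nabla u|^2-|\partial_\xi u|^2\big)+2|(Z+m)u|^2+2(h+m)^2|u|^2,
\]
so the first two terms of \eqref{apriori} are controlled by \eqref{main}. For the third
one, \eqref{scalar}, \eqref{main} and the trace theorem in $\Omega$ give
\[
M^2\|u\|_{\Omega^c}^2\le\|(Z+\mm)u\|^2+CM\|u\|_{H^1(\Omega)}^2
\le C_mM\|(B\pm\rmi)u\|^2 .
\]

We also need Green's formula. For $v\in\dom(A_m)$ and $u\in H^1(\Omega,\CC^N)$,
integration by parts and \eqref{alg} yield
\begin{equation}\label{green}
\langle D_mv,u\rangle_\Omega-\langle v,D_mu\rangle_\Omega
=\langle-\rmi\Gamma(\nu)v,u\rangle_\Sigma=\langle\beta v,\cP_-u\rangle_\Sigma .
\end{equation}
Let $I:L^2(\Omega,\CC^N)\to L^2(\RR^n,\CC^N)$ be the extension by zero. It is an
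isometry, and $I^*$ is the restriction to $\Omega$.

\begin{lemma}\label{lem-sa}
The operator $A_m$ is self-adjoint, and $(A_m\pm\rmi)^{-1}$ are bounded from
$L^2(\Omega,\CC^N)$ to $H^1(\Omega,\CC^N)$, hence compact in $L^2(\Omega,\CC^N)$.
\end{lemma}

\begin{proof}
By \eqref{green}, the densely defined operator $A_m$ is symmetric. Given
$w\in L^2(\Omega,\CC^N)$, the functions $v_M:=I^*(B_{m,M}\pm\rmi)^{-1}Iw$ solve
$(D_m\pm\rmi)v_M=w$ in $\Omega$. By \eqref{apriori} we have
$\|v_M\|_{H^1(\Omega)}\le C_m\|w\|_\Omega$, and $\|\cP_-v_M\|_\Sigma\to0$ as
$M\to+\infty$. Along a sequence $M\to+\infty$ they converge weakly in $H^1$ to some
$v$. Then $v\in\dom(A_m)$, $(A_m\pm\rmi)v=w$ and
$\|v\|_{H^1(\Omega)}\le C_m\|w\|_\Omega$. In particular, $A_m\pm\rmi$ are surjective,
so $A_m$ is self-adjoint.
\end{proof}

\subsection{Resolvent estimate}\label{ssec-green}

Let $g\in L^2(\RR^n,\CC^N)$ and $w\in L^2(\Omega,\CC^N)$, and put
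$u:=(B-\rmi)^{-1}g$ and $v:=(A_m+\rmi)^{-1}w$. By \eqref{green},
\[
\big\langle w,I^*u-(A_m-\rmi)^{-1}I^*g\big\rangle_\Omega
=\langle(D_m+\rmi)v,u\rangle_\Omega-\langle v,(D_m-\rmi)u\rangle_\Omega
=\langle\beta v,\cP_-u\rangle_\Sigma .
\]
By Lemma~\ref{lem-sa}, the trace theorem and \eqref{apriori}, the modulus of the last
term is at most $C_mM^{-1/2}\|w\|_\Omega\|g\|$. In addition, \eqref{apriori} gives
$\|u\|_{\Omega^c}\le C_mM^{-1/2}\|g\|$. Since $w$ and $g$ are arbitrary,
\begin{equation}\label{res2}
\big\|(B_{m,M}-\rmi)^{-1}-I(A_m-\rmi)^{-1}I^*\big\|\le C_mM^{-1/2}.
\end{equation}
Lemma~\ref{lem-comp} turns this into
$\sigma_j(B_{m,M})=\sigma_j(A_m)+\cO(M^{-1/2})$. As $E_j=\sigma_j^{-2}-1$ and
$\sigma_j(A_m)>0$, Theorem~\ref{thm2} follows.

\section{Proof of Theorem~\ref{thm3}}\label{sec-thm3}

\subsection{Distance to the range of the isometry}

We show that there is $\mu_0\ge1$ such that
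\begin{equation}\label{dist}
\|(1-UU^*)u\|\le\frac C\mu\,\|(B+\rmi)u\|\qquad
\text{for }\mu\ge\mu_0,\ u\in H^1(\RR^n,\CC^N).
\end{equation}
It is enough to consider $u\in C_c^\infty(\RR^n,\CC^N)$. Put
$f:=\kappa\,\cP_+u|_\Sigma$ and $r:=u-Uf$. Then $r\in H^1(\RR^n,\CC^N)$ and
$r=\cP_-u$ on $\Sigma$, while $\|f\|_\Sigma=\|Uf\|\le\|u\|+\|r\|$. Apply
\eqref{scalar} to $r$, and then use \eqref{main} and Lemma~\ref{lem-U}:
\begin{align*}
\mu^2\|r\|^2&\le\|(Z+\mm)r\|^2+(M-m)\|\cP_-u\|_\Sigma^2\\
&\le2\|(Z+\mm)u\|^2+(M-m)\|\cP_-u\|_\Sigma^2+2\|(Z+\mm)Uf\|^2\\
&\le C\|(B+\rmi)u\|^2+C\mu^{-2}\big(\|u\|^2+\|r\|^2\big).
\end{align*}
For large $\mu$ the term with $\|r\|^2$ is absorbed by the left-hand side, and
$\|u\|\le\|(B+\rmi)u\|$. Hence $\|r\|\le C\mu^{-1}\|(B+\rmi)u\|$. This proves
\eqref{dist}, because $\|(1-UU^*)u\|$ is the distance from $u$ to $\ran U$.

\subsection{Resolvent estimate}

Since $U$ maps $\dom(\Dsl)$ into $\dom(B)$, we can write
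\begin{multline*}
(B-\rmi)^{-1}-U(\Dsl-\rmi)^{-1}U^*\\
=(B-\rmi)^{-1}(1-UU^*)-(B-\rmi)^{-1}(BU-U\Dsl)(\Dsl-\rmi)^{-1}U^*.
\end{multline*}
The first term on the right is the adjoint of $(1-UU^*)(B+\rmi)^{-1}$, so its norm is
at most $C/\mu$ by \eqref{dist}. The norm of the second one is at most $C/\mu$ by
Lemma~\ref{lem-U}. Thus
\begin{equation}\label{res3}
\big\|(B_{m,M}-\rmi)^{-1}-U(\Dsl-\rmi)^{-1}U^*\big\|\le\frac C\mu
\qquad\text{for }\mu\ge\mu_0 ,
\end{equation}
and Lemma~\ref{lem-comp} gives
\begin{equation}\label{sig3}
\big|\sigma_j(B_{m,M})-\sigma_j(\Dsl)\big|\le\frac C\mu
\qquad\text{for }\mu\ge\mu_0,\ j\in\NN .
\end{equation}
As $\sigma_j(\Dsl)>0$, this proves Theorem~\ref{thm3}.

\section{Proof of Theorem~\ref{thm1}}\label{sec-thm1}

Fix $m\le-\mu_0$. For all $M\ge|m|$ the estimate \eqref{sig3} holds with $\mu=|m|$ and
with a constant independent of both masses. Let $M\to+\infty$. By Theorem~\ref{thm2}
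we obtain
\[
\big|\sigma_j(A_m)-\sigma_j(\Dsl)\big|\le\frac C{|m|},
\]
which proves Theorem~\ref{thm1}.

\begin{remark}
The same limit can be taken for the resolvents. For fixed $m\le-\mu_0$ and
$M\to+\infty$, the profile $\kappa^{-1}\chi e^{-\mm t}$ converges in $L^2(\RR)$ to the
normalized multiple of $1_{\{t<0\}}\chi e^{-mt}$. Hence $U$ converges in norm to
$IU_m$, where $U_m:\cH\to L^2(\Omega,\CC^N)$ is an isometry, and \eqref{res2} and
\eqref{res3} give
\begin{equation}\label{res1}
\big\|(A_m-\rmi)^{-1}-U_m(\Dsl-\rmi)^{-1}U_m^*\big\|\le\frac C{|m|}.
\end{equation}
Let us also note that replacing $\beta$ by $-\beta$ turns $B_{m,M}$ into $B_{-m,-M}$.
Theorem~\ref{thm3} therefore remains true with $\mu:=\min\{m,-M\}$, which covers the
reversed regime mentioned in \cite{MOP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ao} S.~Aoki: \emph{Study of curved domain-wall fermions on a lattice.}
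arXiv:2404.01002.

\bibitem{AF} S.~Aoki, H.~Fukaya: \emph{Curved domain-wall fermions.}
arXiv:2203.03782.

\bibitem{ALTMR} N.~Arrizabalaga, L.~Le Treust, A.~Mas, N.~Raymond: \emph{The MIT bag
model as an infinite mass limit.} J. \'Ec. polytech. Math. {\bf 6} (2019) 329--365.

\bibitem{ALTR} N.~Arrizabalaga, L.~Le Treust, N.~Raymond: \emph{On the MIT bag model
in the non-relativistic limit.} Comm. Math. Phys. {\bf 354} (2017) 641--669.

\bibitem{BCLTS} J.-M.~Barbaroux, H.~D.~Cornean, L.~Le Treust, E.~Stockmeyer:
\emph{Resolvent convergence to Dirac operators on planar domains.} Ann. Henri
Poincar\'e {\bf 20} (2019) 1877--1891.

\bibitem{BBZ} B.~Benhellal, V.~Bruneau, M.~Zreik: \emph{A Poincar\'e--Steklov map for
the MIT bag model.} Anal. PDE {\bf 17} (2024) 2923--2970.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado, K.~Pankrashkin: \emph{MIT bag
model and infinite mass limit in non-smooth domains.} arXiv:2609.08791.

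\bibitem{BL} J.-M.~Bismut, G.~Lebeau: \emph{Complex immersions and Quillen metrics.}
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 74} (1991) 1--298.

\bibitem{Fl} B.~Flamencourt: \emph{A generalized MIT bag operator on spin manifolds in
the non-relativistic limit.} arXiv:2104.14489.

\bibitem{JR} R.~Jackiw, C.~Rebbi: \emph{Solitons with fermion number $1/2$.} Phys.
Rev. D {\bf 13} (1976) 3398--3409.

\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn: \emph{Spin geometry.} Princeton
University Press, 1989.

\bibitem{MOP} A.~Moroianu, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin: \emph{Dirac
operators on hypersurfaces as large mass limits.} Comm. Math. Phys. {\bf 374} (2020)
1963--2013, arXiv:1811.03340.

\bibitem{Post} O.~Post: \emph{Spectral analysis on graph-like spaces.} Lecture Notes
in Math. 2039, Springer, 2012.

\bibitem{RS} M.~Reed, B.~Simon: \emph{Methods of modern mathematical physics. IV:
Analysis of operators.} Academic Press, 1978.

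\bibitem{SV} E.~Stockmeyer, S.~Vugalter: \emph{Infinite mass boundary conditions for
Dirac operators.} J. Spectr. Theory {\bf 9} (2019) 569--600.

\end{thebibliography}

\end{document}
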